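\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\epsilon}
\def\P{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[Permutations with equal orders: the limit law]{Permutations With Equal Orders:\\ The Limit Points and the Limit Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q(n)$ be $n^2$ times the probability that two independent uniform elements of $S_n$ have equal orders. We prove that the limit points of $Q(n)$ fill a half-line $[c_*,\infty]$, where $c_*$ is the minimum of an explicit series over the profinite integers, and that the limit along any sequence of shifted factorials is strictly larger than $c_*$. We also prove that $Q(n)$ has an absolutely continuous limiting distribution with support $[c_*,\infty)$. The starting point is an asymptotic formula for $Q(n)$ whose error is $n^{-1+o(1)}$ for almost all $n$, and at most $\exp(-(4+o(1))\log n\log\log\log n/\log\log n)$ for all $n$.
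\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}
Choose $\pi$ and $\pi'$ independently and uniformly from $S_n$, and put
\[
 Q(n)=n^2\,\P(\ord\pi=\ord\pi').
\]
The Erd\H{o}s--Tur\'an law \cite{ET} describes the order of a typical permutation, but $Q(n)$ is governed by atypical ones. The analogous quantity for cycle types converges \cite{FFGPP}, and Godin \cite{Godin} conjectured that $Q(n)$ converges too. Acan, Burnette, Eberhard, Schmutz and Thomas \cite{ABEST} showed that $Q(n)$ is unbounded, and their main theorem is that $Q(n)=n^{o(1)}$. They asked for more precise estimates, for the value of $\liminf Q(n)$, and for the behaviour along $n=k!+1$.

To state our results we need some definitions. Let $\pi_k$ be a uniform element of $S_k$, let $O_k$ be its order (with $O_0=1$), and let $O_k'$ be an independent copy of $O_k$. Let $\Zh=\prod_p\mathbb{Z}_p\supset\mathbb{Z}$ be the ring of profinite integers, with its Haar probability measure. For a positive integer $m$ and $y\in\Zh$ write $m_y=m/\gcd(m,y)$, and put
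\[
 f_k(y)=\P\big((O_k)_y=(O'_k)_y\big).
\]
This rational number depends only on $y$ modulo $\Lambda_k=\lcm(1,\dots,k)$. Define
\[
 S(n)=\sum_{0\leq k<n}f_k(n-k),\qquad
 F(x)=\sum_{k\geq0}f_k(x-k)\in(0,\infty]\quad(x\in\Zh),
\]
and let $F_K$ be the part of the series $F$ with $k\leq K$. Finally put
\[
 L(n)=\exp\Big(\frac{\log n\,\log\log\log n}{\log\log n}\Big).
\]

\begin{theorem}\label{thm:formula}
Write $Q(n)=S(n)+E(n)$. Then $E(n)\geq0$, and:
\begin{enumerate}
\item $1/n\ll E(n)\leq L(n)^{-4+o(1)}$ as $n\to\infty$;
\item $\sum_{n\leq X}E(n)=X^{o(1)}$.
\end{enumerate}
In particular $E(n)=n^{-1+o(1)}$ on a set of $n$ of density one.
\end{theorem}

The constant $4$ may be hard to increase. Doing so would show that only finitely many primorials are products of two consecutive integers (Proposition~\ref{prop:barrier}). That question goes back to Nelson, Penney and Pomerance \cite{NPP}, and as far as we know it is open.

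\begin{theorem}\label{thm:points}
The function $F$ attains a finite minimum
\[
 c_*=\min_{x\in\Zh}F(x)=\lim_{K\to\infty}\ \min_{a\bmod\Lambda_K}\ \sum_{k=0}^Kf_k(a-k).
\]
\begin{enumerate}
\item The set of limit points of $Q(n)$ is exactly $[c_*,\infty]$. In particular $\liminf Q(n)=c_*$.
\item $F(D)>c_*$ for every integer $D$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:law}
Let $n$ be uniform in $\{1,\dots,X\}$ and let $x\in\Zh$ be Haar-random.
\begin{enumerate}
\item As $X\to\infty$, $Q(n)$ converges in distribution to $F(x)$, and $\Ex Q(n)\to\Ex F(x)<\infty$. The law of $F(x)$ has support $[c_*,\infty)$.
\item The law of $F(x)$ is absolutely continuous.
\end{enumerate}
\end{theorem}

Thus $Q(n)$ converges in the Ces\`aro sense, but it converges along no set of positive upper density.

\subsection{Earlier work}
The closest earlier work is that of Beker \cite{Beker}, which treats all R\'enyi entropies of order at least one. For $Q(n)$ he proved that $Q(n)\leq\log^*n+O(1)$, where $\log^*$ is the iterated logarithm, that $Q(n)$ is bounded on average, and that
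\[
 \lim_{k\to\infty}Q(k!+D)=F(D)\qquad(D\in\mathbb{Z}).
\]
Hence $\liminf Q(n)$ is finite. Theorem~\ref{thm:points} identifies the $\liminf$, and shows that none of the limits $F(D)$ is equal to it.

Beker derives these results from a general expression for the collision probability in terms of the arithmetic of $n$. The terms $f_k$, the recursion \eqref{eq:rec}, and the use of Cauchy--Schwarz against the divisor function all appear in his paper, and we do not claim the shape of the main term as new. The contribution of Theorem~\ref{thm:formula} is the size of the error. The estimates of Section~\ref{sec:prop} adapt arguments from \cite{ABEST} and \cite{Beker}.

\subsection{The anatomy of a collision}
The error $E(n)$ comes from collisions in which the cycles through the point $1$ have different lengths. The other cycles must then make up the arithmetic difference between these two lengths, and this almost determines $n$. That observation gives Theorem~\ref{thm:formula}(2). The finer properties of $F$ come from changing $x$ at a single prime $p$. Placing $x$ in the class $-\rho$ modulo $p$, with $\rho$ small, typically adds about $p^{-3}\rho^{-2}$ to $F$. So $F$ contains, at every small scale, many nearly independent increments of known size, and they smooth its law.

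We use $\tau$, $\omega$ and $v_p$ in their usual senses, and $\omega_X(y)$ is the number of primes $p\leq X$ dividing $y\in\Zh$. The \emph{harmonic weight} of a set of positive integers is the sum of their reciprocals. We use the prime number theorem, Mertens' estimates, and the standard bounds \cite{Ten}
\[
 \omega(m)\leq\frac{(1+o(1))\log m}{\log\log m},\qquad
 \log\tau(m)\ll\frac{\log m}{\log\log m},\qquad
 \sum_{d\mid m}\frac1d\ll\log\log m.
\]

\section{An Exact Identity and Two Lower Bounds}

For a partition $\lambda$ with $c_a$ parts equal to $a$, let $|\lambda|$ be the sum of the parts, let $[\lambda]$ be their least common multiple, and let $w(\lambda)=\prod_a(a^{c_a}c_a!)^{-1}$ be its \emph{weight}. By Cauchy's formula, $w(\lambda)$ is the probability that $\pi_{|\lambda|}$ has type $\lambda$. A weighted sum over partitions with $\ell$ parts equals a sum over ordered tuples $(a_1,\dots,a_\ell)$ with weights $1/(\ell!\,a_1\cdots a_\ell)$. Removing one part $a$ gives $w(\lambda\setminus a)=ac_aw(\lambda)$, so
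\begin{equation}\label{eq:w}
 w(\lambda)\leq\frac{w(\lambda\setminus a)}{a},\qquad
 |\lambda|\,w(\lambda)=\sum_{a:\,c_a>0}w(\lambda\setminus a).
\end{equation}
The second relation gives
\begin{equation}\label{eq:rec}
 n\,\P(O_n=m)=\sum_{0\leq k<n}\phi_k(m),\qquad \phi_k(m)=\P\big(\lcm(n-k,O_k)=m\big).
\end{equation}
Since $\lcm(y,m)=y\,m_y$ for positive integers $y$, we have $\|\phi_k\|_2^2=f_k(n-k)$. Squaring \eqref{eq:rec} and summing over $m$ therefore yields
\[
 E(n)=\sum_{j\neq k}\langle\phi_j,\phi_k\rangle=\sum w(\mu)w(\mu').
\]
The last sum is over the \emph{mixed pairs} for $n$, meaning pairs of partitions $\mu,\mu'$ of distinct sizes less than $n$ with $\lcm(n-|\mu|,[\mu])=\lcm(n-|\mu'|,[\mu'])$. For such a pair write $n-|\mu|=gu$ and $n-|\mu'|=gu'$ with $\gcd(u,u')=1$. Then
\begin{equation}\label{eq:mixed}
 u\mid[\mu'],\qquad u'\mid[\mu],\qquad g(u-u')=|\mu'|-|\mu|\neq0.
\end{equation}

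For the lower bound in Theorem~\ref{thm:formula}(1), take $N\equiv2\pmod4$ with $n-5\leq N\leq n-2$. Let $\mu$ consist of one $2$ and $n-N-2$ ones, and let $\mu'=\mu\cup\{N/2\}$. This is a mixed pair of weight $\gg1/n$. The error could be much larger for special $n$.

\begin{proposition}\label{prop:barrier}
Suppose that for infinitely many $N$ the number $N(N+1)$ is the product of all primes up to some prime $z$. Then $E(n)\geq L(n)^{-4+o(1)}$ along an infinite sequence of $n$.
\end{proposition}

\begin{proof}
Put $M=N(N+1)$, so that $z\sim2\log N$. Let $D\in\{N,N+1\}$ and $r=\omega(D)$. Since $D\leq z^r$, we have $r\sim\log N/\log\log N\asymp z/\log z$. Put $b=\lfloor\log z\rfloor$ and $\ell=\lceil r/b\rceil$. The primes of $D$ can be split into $\ell$ blocks of size at most $b$ in at least $r!/(b!^\ell\ell!)$ ways. The products of the blocks form a partition with least common multiple $D$, weight $1/D\geq z^{-r}$, and size at most $J=z^{b+1}$. These partitions have total weight at least
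\[
 (r/bz)^re^{-O(r)}=L(N)^{-2+o(1)}.
\]

By induction and Bertrand's postulate, consecutive divisors of $M$ have ratio at most $2$. So the greedy algorithm writes any integer up to $J+1$ as a sum of $O(\log J)$ divisors of $M$. Use it to pad the partitions for $D=N$ to size $J$, and those for $D=N+1$ to size $J+1$. Each added part divides the weight by at most $J+1$, and the padding map is at most $(J+1)$-to-one. The total loss is $e^{O(\log^2J)}=L(N)^{o(1)}$. Two padded partitions, one of each kind, form a mixed pair for $n=N+1+J\sim N$, with common value $M$.
\end{proof}

The function $L$ arises in a similar way in the count of factorizations of an integer by Canfield, Erd\H{o}s and Pomerance \cite{CEP}.

\section{Main Proposition and Proof Sketch}

\begin{proposition}\label{prop:main}
There is an absolute positive integer $C$ such that, uniformly in $y\in\Zh$,
\[
 f_k(y)\leq\sum_d\tau(d)\,\P\big((O_k)_y=d\big)^2\leq k^{-2+o(1)}(1+\omega_k(y))^C.
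\]
\end{proposition}

We first record what this says about the tails of $S$ and $F$. Put
\[
 \gamma_k(y)=k^{-3/2}(1+\omega_k(y))^C,
\]
so that $f_k\leq\gamma_k$ for large $k$.

\begin{corollary}\label{cor:tail}
For Haar-random $x$, and uniformly in $X$,
\[
 \Ex\sum_{k>K}\gamma_k(x-k)\ll K^{-1/3},\qquad
 \frac1X\sum_{n\leq X}\ \sum_{K<k<n}\gamma_k(n-k)\ll K^{-1/3}.
\]
\end{corollary}

\begin{proof}
We have $(1+\omega_k(y))^C\ll2^{\omega_k(y)}$, and $2^{\omega_k(y)}$ counts the divisors of $\prod_{p\leq k}p$ that divide $y$. Its mean over $\Zh$, or over $\{1,\dots,X\}$, is at most $\prod_{p\leq k}(1+1/p)\ll\log k$.
\end{proof}

The proposition rests on a dichotomy of the kind introduced in \cite{ABEST}. Any single $d$ with many divisors is extremely unlikely to divide $O_k$. On the other hand, if $(O_k)_y$ has few divisors, then few cycles bring in a new prime. When $y$ has few prime factors, that event has probability at most $k^{-1+o(1)}$, and a collision requires it twice.

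\section{Proof of Proposition~\ref{prop:main}}\label{sec:prop}

\begin{lemma}\label{lem:div}
Let $d\geq1$, $X\geq2$ and $0\leq k\leq X$.
\begin{enumerate}
\item Let $A$ be a set of positive integers, closed under taking divisors, with harmonic weight $h$. The partitions $\lambda$ with $\ell$ parts, all in $A$, and with $d\mid[\lambda]$ have total weight at most $h^\ell\ell^{\omega(d)}/(\ell!\,d)$.
\item The probability that $\pi_k$ has at most $\ell$ cycles and $d\mid O_k$ is at most $\ell^{\omega(d)}/d$.
\item The probability that $\pi_k$ has more than $\log^2X$ cycles is $O(X^{-100})$.
\item There is a function $T(X)=X^{o(1)}$ such that $\tau(d)>T(X)$ implies $\tau(d)\P(d\mid O_k)\leq X^{-100}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), pass to ordered tuples and assign each maximal prime power of $d$ to a part that it divides. There are $\ell^{\omega(d)}$ assignments, and the multiples of any $q$ in $A$ have harmonic weight at most $h/q$. For (2), generate the cycle lengths in turn, each uniform between $1$ and the number of unused points. Each is a multiple of a given $q$ with conditional probability at most $1/q$, so the same union bound applies. Part (3) follows from (1) with $d=1$ and $h\leq1+\log X$.

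For (4), fix $B\geq2$ and put $B'=\max_{a\geq1}(a+1)^B2^{1-a}$. Then
\[
 \frac{\tau(d)^B\ell^{\omega(d)}}{d}\leq\prod_{p\mid d}\frac{B'\ell}{p}\leq\prod_{p\leq B'\ell}\frac{B'\ell}{p}\ll_B2^\ell,
\]
because $\sum_{p\leq z}\log(z/p)=o(z)$. Summing (1) over $\ell$ gives $\tau(d)^B\P(d\mid O_k)\leq C_BX^2$ for some $C_B\geq1$. Take $T(X)=\inf_B(C_BX^{102})^{1/(B-1)}$.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $1\leq T'\leq X^{o(1)}$. Uniformly in $y\in\Zh$, the partitions with parts at most $X$ and $\tau([\lambda]_y)\leq T'$ have total weight at most $X^{o(1)}(1+\omega_X(y))^{O(1)}$. For those of a given size $s\geq1$, the bound may be divided by $s$.
\end{lemma}

\begin{proof}
Order the parts as $a_1,\dots,a_\ell$, and call $a_i$ \emph{new} if it has a prime factor dividing neither $y$ nor $a_1\cdots a_{i-1}$. At most $W=\log_2T'$ primes divide $[\lambda]$ but not $y$, so at most $W$ parts are new. Given $a_1,\dots,a_{i-1}$, the values of $a_i$ that are not new are composed of primes from a set of size at most $\omega_X(y)+W$. By Mertens' theorem they have harmonic weight at most $H$, where $H\ll\log(2+\omega_X(y)+W)$.

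Fix $0<t<1$, attach a factor $t$ to each new part, and sum over $a_\ell,\dots,a_1$ in turn. The total weight is at most
\[
 t^{-W}\sum_{\ell\geq0}\frac{(H+t(1+\log X))^\ell}{\ell!}\leq X^{t+o(1)}(1+\omega_X(y))^{O(1)}.
\]
As $t$ is arbitrary, the first claim follows. The second follows from \eqref{eq:w}, since the family is closed under removing a part, and $\lambda\setminus a$ determines $\lambda$ once $|\lambda|$ is known.
\end{proof}

Now take $X=k$. By Lemma~\ref{lem:div}(4), the $d$ with $\tau(d)>T(k)$ contribute at most $k^{-100}$ to the sum in Proposition~\ref{prop:main}. The others contribute at most $T(k)\,\P\big(\tau((O_k)_y)\leq T(k)\big)^2$, and Lemma~\ref{lem:thin} completes the proof.

\section{Proof of Theorem~\ref{thm:formula}}

\subsection{Part (2)}
Let $n\leq X$. The mixed pairs for $n$ whose common least common multiple $m$ has $\tau(m)>T(X)$ have total weight at most $n^2X^{-100}$, by \eqref{eq:rec} and Lemma~\ref{lem:div}(4). In every other pair, $[\mu]$ and $[\mu']$ have at most $T(X)$ divisors. By \eqref{eq:mixed}, such a pair allows at most $T(X)^2$ choices of $(u,u')$. Each choice determines $g$, and hence $n=gu+|\mu|$. Lemma~\ref{lem:thin} with $y=1$ now gives $\sum_{n\leq X}E(n)\leq X^{o(1)}$. Together with $E(n)\gg1/n$, this proves part (2) and the last sentence of the theorem.

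\subsection{Part (1)}
Only the upper bound remains. Put $L=L(n)$, $J=L^{10}$, and
\[
 U=\sum_{k\leq J}\phi_k,\qquad V=\sum_{J<k<n}\phi_k,\qquad
 E_0=\sum_{\substack{j,k\leq J\\ j\neq k}}\langle\phi_j,\phi_k\rangle.
\]
If $\phi_k(m)\neq0$ then $n-k$ divides $m$. Also $\tau(n-k)\leq L^{o(1)}$ and $\omega(n-k)\ll\log n$. So Cauchy--Schwarz and Proposition~\ref{prop:main} give
\[
 \|V\|_2^2\leq\sum_{J<k<n}\sum_m\tau(m)\phi_k(m)^2\leq L^{o(1)}\sum_{k>J}k^{-2+o(1)}\leq L^{-10+o(1)}.
\]
The proposition also gives $\|U\|_2^2\leq S(n)+E_0\leq L^{o(1)}+E_0$. Since
\[
 E(n)\leq E_0+2\|U\|_2\|V\|_2+\|V\|_2^2,
\]
it suffices to prove $E_0\leq L^{-4+o(1)}$.

Fix distinct $j,k\leq J$, and consider mixed pairs with $|\mu|=j$ and $|\mu'|=k$. They share the same $g,u,u'$, and $g\leq J$, so $uu'=n^{2-o(1)}$. Put $r=\omega(u)+\omega(u')=\omega(uu')$. At a cost of $O(n^{-100})$ we may assume that both partitions have at most $\log^2n$ parts.

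Suppose that $\mu$ has $\ell$ parts and $\mu'$ has at most $\ell$; the other case is symmetric. By Lemma~\ref{lem:div}(2), the possible $\mu'$ have total weight at most $\ell^{\omega(u)}/u$. Given $\mu'$, the parts of $\mu$ divide $\lcm(n-k,[\mu'])\leq n^{\ell+1}$, whose divisors have harmonic weight at most $H=O(\log\log n)$. Apply Lemma~\ref{lem:div}(1) with $d=u'$. Using $\ell^r\leq r!\,s^{-r}e^{s\ell}$ with $s=\frac12\log\log n$, we obtain
\begin{equation}\label{eq:pair}
 \langle\phi_j,\phi_k\rangle\leq\frac{2}{uu'}\sum_\ell\frac{H^\ell\ell^r}{\ell!}+O(n^{-100})
 \leq L^{o(1)}\frac{r!}{s^r\,uu'}+O(n^{-100}).
\end{equation}

Fix $0<\eps<1/10$ and put $r_0=\log n/\log\log n$. If $r<(2-\eps)r_0$, then $r!\leq n^{2-\eps}$. All such $(j,k)$ together contribute at most $n^{-\eps+o(1)}$.

Suppose that $r\geq(2-\eps)r_0$. The number $uu'$ is at least the product of the first $r$ primes, which exceeds $r!(c\log r)^r$ for some $c>0$. So \eqref{eq:pair} is at most $L^{-4+2\eps+o(1)}$. It remains to count these $(j,k)$.

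Both $n-j$ and $n-k$ have at least $(1-\eps-o(1))r_0$ distinct prime factors, of which at most $r_0/(1+2\eps)$ exceed $z=(\log n)^{1+2\eps}$. Each therefore has $\gg_\eps r_0$ prime factors up to $z$, and their product exceeds $J$. Thus $n-j$ has a $z$-smooth divisor in $(J,Jz]$, and this divisor determines $j$. The same holds for $k$. The number of $z$-smooth integers up to $Jz$ is at most
\[
 (Jz)^{3\eps}\prod_{p\leq z}(1-p^{-3\eps})^{-1}\leq(Jz)^{3\eps}\exp\big(O_\eps(z^{1-3\eps})\big)=J^{3\eps+o(1)}.
\]
Hence $E_0\leq L^{-4+62\eps+o(1)}$. Since $\eps$ is arbitrary, Theorem~\ref{thm:formula} follows.

\section{Proof of Theorems~\ref{thm:points} and~\ref{thm:law}, part (1)}

For $n>K$ we have $Q(n)-F_K(n)=E(n)+\sum_{K<k<n}f_k(n-k)$. By Theorem~\ref{thm:formula} and Corollary~\ref{cor:tail}, the mean of $|Q(n)-F_K(n)|$ over $n\leq X$ is $O(K^{-1/3})+o(1)$. Likewise $\Ex(F-F_K)\ll K^{-1/3}$. As $F_K$ is periodic, the two convergence statements of Theorem~\ref{thm:law}(1) follow, and they hold for $S(n)$ as well.

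The functions $F_K$ are continuous and increase to $F$. So $\min F_K$ increases to a limit $c_*\leq\inf F<\infty$. The sets $\{F_K\leq c_*\}$ are nested, compact and nonempty, and $F=c_*$ at any common point. This proves the formula for $c_*$.

Let $\Sigma\subseteq[c_*,\infty)$ be the support of the law of $F$. Note that $m_y=m'_y$ exactly when, for each prime $p$, either $v_p(m)=v_p(m')$ or both are at most $v_p(y)$. In particular $f_k(y)$ is nondecreasing in each $v_p(y)$.

\begin{lemma}\label{lem:values}
Every finite value $F(x_0)$ lies in $\Sigma$.
\end{lemma}

\begin{proof}
Put $K'=K^{C+1}$. Let $x$ be Haar-random, conditioned to agree with $x_0$ modulo the largest $K$-smooth divisor of $\Lambda_{K'}$. Then $F_K(x)=F_K(x_0)$.

Let $K<k\leq K'$ and $y=x-k$. Obtain $y_1$ from $y$ by setting its components at primes above $K$ equal to $1$, so that $f_k(y_1)\leq f_k(x_0-k)$. Each value of $(O_k)_y$ comes from at most $\prod_{K<p\leq k}(1+v_p(y))$ values of $(O_k)_{y_1}$. By Cauchy--Schwarz,
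\[
 \Ex f_k(x-k)\leq f_k(x_0-k)\prod_{K<p\leq K'}(1-1/p)^{-1}\ll f_k(x_0-k).
\]
For $k>K'$ use Proposition~\ref{prop:main}. The primes up to $K$ add at most $K$ to $\omega_k(x-k)$, and the others are handled as in Corollary~\ref{cor:tail}. This gives $\Ex f_k(x-k)\leq K^Ck^{-2+o(1)}$. Altogether
\[
 \Ex\big(F(x)-F_K(x_0)\big)\ll F(x_0)-F_K(x_0)+K^{-1+o(1)},
\]
which tends to zero as $K\to\infty$. The variable on the left is nonnegative, and we conditioned on an event of positive probability. So $F$ lies in any given neighbourhood of $F(x_0)$ with positive probability.
\end{proof}

\begin{lemma}\label{lem:gaps}
If $t\in\Sigma$ then $[t,t+1]\subseteq\Sigma$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. The $n$ with $|S(n)-t|<\eps$ have positive lower density. By Corollary~\ref{cor:tail}, if $K$ is fixed and large enough, then infinitely many of them also satisfy $\sum_{K<k<n}\gamma_k(n-k)<\eps$. Take such an $n$, large. Since $\omega(k-n)\ll\log k$ for $k>n$, we also have $\sum_{k>n}\gamma_k(n-k)<\eps$.

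For $z\geq\log^2n$ let $x^{(z)}\in\Zh$ have component $n$ at the primes $p\leq z$ and component $-1$ at the others. Then $F_K(x^{(z)})=F_K(n)$. For $k>K$ with $k\neq n$ we have
\[
 \omega_k(x^{(z)}-k)\leq\omega_k(n-k)+\omega(k+1),
\]
so Proposition~\ref{prop:main} gives $f_k(x^{(z)}-k)\leq\gamma_k(n-k)$. Hence
\[
 \big|F(x^{(z)})-t-f_n(x^{(z)}-n)\big|<4\eps.
\]
The term $f_n(x^{(z)}-n)$ is at most $n^{-2+o(1)}$ when $z=\log^2n$, and equals $1$ when $z=n$. When $z$ passes a prime $p$, it changes by at most
\[
 2\,\P(p\mid O_n)\leq2(1+\log n)/p=o(1).
\]
So every point of $[t,t+1]$ is within $5\eps$ of a finite value of $F$. The claim follows from Lemma~\ref{lem:values}, as $\Sigma$ is closed.
\end{proof}

The two lemmas give $\Sigma=[c_*,\infty)$, which finishes Theorem~\ref{thm:law}(1). It follows that every point of $[c_*,\infty]$ is a limit point of $Q(n)$. There are no others, because $Q(n)\geq F_K(n)\geq\min F_K$ for $n>K$. This proves Theorem~\ref{thm:points}(1).

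\section{Proof of Theorem~\ref{thm:points}, part (2)}

We now measure the effect of a single prime $p$ on $F(x)$. For $y=x-k$, let $y^+$ and $y^-$ be obtained by replacing the $p$-component of $y$ by $0$ and by $1$ respectively. Put
\[
 \Delta_k(p)=f_k(y^+)-f_k(y^-),\qquad \Delta(p,r)=\sum_{k\equiv r\ (\mathrm{mod}\ p)}\Delta_k(p).
\]
These depend on $x$, but not on its $p$-component. The number $\Delta_k(p)$ is the probability that $(O_k)_{y^+}=(O_k')_{y^+}$ while $v_p(O_k)\neq v_p(O_k')$, so it vanishes for $k<p$. Also
\begin{equation}\label{eq:switch}
 0\leq f_k(y)-f_k(y^-)\leq1_{p\mid y}\,\Delta_k(p),\quad\text{with equality on the right if $k<p^2$.}
\end{equation}

\begin{lemma}\label{lem:lower}
Let $p$ be a large prime. Uniformly in $x$, we have $\Delta_{2p-\rho}(p)\gg p^{-3}\rho^{-2}$ for $1\leq\rho\leq\sqrt p$, and $\Delta_{2p+D}(p)\gg_Dp^{-3}$ for each fixed integer $D$.
\end{lemma}

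\begin{proof}
Let $r$ be $-\rho$ or $D$. Take the least $i\geq0$ for which $t=12+i-r$ is positive and not divisible by $3$; if $r=-\rho$ then $i\leq1$. Put $g=p-2t+6$, which is odd and not divisible by $p$. The partitions
\[
 \lambda=(2g,\,3t,\,1^i),\qquad\lambda'=(p,\,g,\,t,\,6,\,1^i)
\]
both have size $2p+r$. We have $p\nmid[\lambda]$ and $[\lambda']=p[\lambda]$. So $\Delta_{2p+r}(p)\geq w(\lambda)w(\lambda')\gg_ip^{-3}t^{-2}$.
\end{proof}

The matching upper bound needs a condition on $x$. Put $\tau_X(y)=\prod_{p\leq X}(1+v_p(y))$. For Haar-random $y$ and fixed $B$ we have $\Ex\tau_X(y)^B\ll_B(\log X)^{O_B(1)}$. We may therefore enlarge $T(X)$, keeping it $X^{o(1)}$, so that
\[
 \P(\tau_X(y)>T(X))\leq X^{-10},\qquad T(X)\geq\max_{m\leq2X}\tau(m).
\]
For a large integer $P$, call $x$ \emph{$P$-tame} if $\tau_X(x-k)\leq T(X)$ for all integers $X\geq P$ and $0\leq k\leq X$, except possibly when $x=k<P$. A Haar-random $x$ is $P$-tame with probability $1-O(P^{-8})$, and an integer $D$ is $P$-tame when $P>|D|$. For $P$-tame $x$ and $k\geq P$, Proposition~\ref{prop:main} gives
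\begin{equation}\label{eq:tame}
 f_k(y)\leq f_k(y^+)\leq k^{-2+o(1)}.
\end{equation}
From now on $A\lesssim B$ means $A\leq P^{o(1)}B$, uniformly in all other parameters.

\begin{lemma}\label{lem:upper}
Let $x$ be $P$-tame, let $1\leq R\leq P^{1/10}$, and let $p$ denote a prime in $(P,2P]$.
\begin{enumerate}
\item If $R\leq\rho\leq2R$ and $P\leq K\leq P^2$, then the terms with $k>K$ contribute $\lesssim K^{-1}P^{-2}$ to $\Delta(p,-\rho)$.
\item $\sum_p\sum_{R\leq\rho\leq2R}\Delta(p,-\rho)\lesssim P^{-2}R^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X=P^3$ and $T=T(X)$. By \eqref{eq:tame}, the terms with $k>X$ contribute $\lesssim P^{-4}$ to each $\Delta(p,-\rho)$, which is acceptable in both parts. So let $k=ap-\rho\leq X$ with $a\geq2$.

The number $\Delta_k(p)$ is twice the total weight $w(\lambda)w(\lambda')$ of the pairs of partitions of $k$ with $[\lambda]_{y^+}=[\lambda']_{y^+}=:d$ and $v_p([\lambda'])>v_p([\lambda])$. By Lemma~\ref{lem:div}, at a cost of $O(X^{-100})$ we may assume that $\tau(d)\leq T$ and that both partitions have at most $\log^2X$ parts. By tameness, and since $k<p^3$, both $[\lambda]$ and $[\lambda']$ then divide an integer that is determined by $(k,p,d)$ and has at most $3T^2$ divisors. This has two consequences.
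\begin{itemize}
\item[(a)] Given $k$, $p$ and one of the partitions, the parts of the other lie in a set of size $\lesssim1$.
\item[(b)] All subpartitions $\nu$ of $\lambda$ or $\lambda'$ have $\tau([\nu])\leq3T^2$. By Lemma~\ref{lem:thin}, such $\nu$ have total weight $\lesssim1$, and those of size $s\geq1$ have total weight $\lesssim1/s$.
\end{itemize}

\emph{Bounds for a single $k$.} Write
\[
 \lambda=\{N\}\cup\mu,\qquad\lambda'=\{\alpha p,N'\}\cup\mu',\qquad s=|\mu|,\quad s'=|\mu'|.
\]
Here $N$ is the largest part of $\lambda$, while $\alpha p$ and $N'$ are the largest parts of $\lambda'$ that are and are not divisible by $p$. The parts of $\lambda'$ prime to $p$ sum to at least $p-\rho$. Hence $1\leq\alpha<a$, $N\gtrsim k$, $N'\gtrsim P$ and $\alpha pN'\gtrsim kP$.

By (b) and \eqref{eq:w}, the possible $\lambda$ have total weight $\lesssim1/k$, and the possible $\lambda'$ have total weight
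\[
 \lesssim\sum_{\alpha<a}\frac1{\alpha p\,(k-\alpha p)}\lesssim\frac1{kP}.
\]
Thus $\Delta_k(p)\lesssim k^{-2}P^{-1}$, and summing over $k$ proves (1).

Put $A=R^2$. If $s>A$, then $\lambda$ has two parts with product $\gtrsim kA$. By (a), (b) and \eqref{eq:w}, such $\lambda$ have total weight $\lesssim1/(kA)$ for each $\lambda'$. If $s'>A$, then $\lambda'$ has three parts with product $\gtrsim kPA$, and such $\lambda'$ have total weight $\lesssim1/(kPA)$ for each $\lambda$. So pairs with $\max(s,s')>A$ contribute $\lesssim1/(k^2PA)$ to $\Delta_k(p)$. Summing over $a$, $\rho$ and $p$, we see that the terms with $\max(a,s,s')>A$ contribute $\lesssim PR\cdot P^{-3}A^{-1}=P^{-2}R^{-1}$ to (2).

\emph{Averaging over $p$ and $\rho$.} Now let $a,s,s'\leq A\leq P^{1/5}$. Then $k<p^2$, so $p\nmid[\lambda]$. Moreover
\[
 N=ap-\rho-s,\qquad N'=(a-\alpha)p-\rho-s',\qquad
 w(\lambda)w(\lambda')\ll\frac{w(\mu)w(\mu')}{P^3a\alpha(a-\alpha)}.
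\]
We fix $(a,\alpha,\mu,\mu')$ and count the possible $(\rho,p)$. The number
\[
 \kappa=aN'-(a-\alpha)N=(a-\alpha)s-as'-\alpha\rho
\]
does not depend on $p$ and is a multiple of $\gcd(N,N')$. We will use the fact that a power of a prime other than $p$ which divides one of $[\lambda],[\lambda']$ must divide the other or divide $y$.

Suppose first that $\kappa\neq0$. We have $N\mid\gcd(N,y)\,\kappa\alpha[\mu']$, and $\gcd(N,y)$ divides $y+N=x-s$. If $x\neq s$, tameness leaves $\lesssim1$ choices of $N$ for each $\rho$, and $N$ determines $p$. If $x=s$, then $y=-N$, so $N'\mid\kappa[\mu]$. This leaves $\lesssim1$ choices of $N'$ for each $\rho$, and $N'$ determines $p$. In either case there are $\lesssim R$ pairs $(\rho,p)$. The total contribution is $\lesssim RP^{-3}\leq P^{-2}R^{-1}$.

Suppose next that $\kappa=0$. Then $\rho$ is determined and $s\geq R/a$. So the largest part $b$ of $\mu$ satisfies $R/a\lesssim b\leq A$. We can write $b=b_0b_1b_2$ with pairwise coprime factors such that
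\[
 b_0\mid\alpha[\mu'],\qquad b_1\mid x-ap+\rho,\qquad b_2\mid(a-\alpha)p-\rho-s'.
\]
Each of the $\lesssim1$ factorizations confines $p$ to one class modulo $b_1/\gcd(b_1,a)$ and one class modulo $b_2/\gcd(b_2,a-\alpha)$. So there are $\lesssim P\gcd(b,M)/b$ possible $p$, where $M=a\alpha(a-\alpha)[\mu']$ has $\lesssim1$ divisors. For any $B>0$ we have $\sum_{b\geq B}\gcd(b,M)/b^2\ll\tau(M)/B$. Use $w(\mu)\leq w(\mu\setminus b)/b$, and sum over $b$, then over $\mu\setminus b$ and $\mu'$. The total contribution is
\[
 \lesssim P^{-2}\sum_{\alpha<a\leq A}\frac{a/R}{a\alpha(a-\alpha)}\lesssim P^{-2}R^{-1}.\qedhere
\]
\end{proof}

Now fix an integer $D$. We have $F(D)<\infty$ by \eqref{eq:tame}. Apply Lemma~\ref{lem:upper}(2) with $x=D$ and $R=P^{1/10}$. It gives a prime $p\in(P,2P]$ and a $\rho$ with $\Delta(p,-\rho)\lesssim P^{-3-1/5}$. Let $x'$ be obtained from $D$ by replacing its $p$-component by $-\rho$. By \eqref{eq:switch} and Lemma~\ref{lem:lower},
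\[
 F(D)-F(x')\geq\Delta_{2p+D}(p)-\Delta(p,-\rho)>0
\]
for large $P$. Hence $F(D)>c_*$, and Theorem~\ref{thm:points} is proved.

\section{Proof of Theorem~\ref{thm:law}, part (2)}

We approximate $F$, at each scale, by a variable that is smooth at a somewhat larger scale. This way of producing a density is in the spirit of Fournier and Printems \cite{FP}. Let $G$ be a standard Gaussian independent of everything else, and let $\tv$ denote the total variation distance between laws.

\begin{lemma}\label{lem:smooth}
Let $Z=\sum_i\pm d_i$ be a finite sum with independent uniform signs, where $|d_i|\leq d\leq h$ and $\sum_id_i^2=\sigma^2>0$. Then
\[
 \tv(Z+hG,\,Z+2hG)\ll d/h+h^2/\sigma^2.
\]
\end{lemma}

\begin{proof}
Following Lindeberg, replace the signs in $Z+hG$ one at a time by independent standard Gaussians. Before step $i$ there is a Gaussian summand of variance $s_i=h^2+\sum_{j<i}d_j^2$. A test function bounded by $1$, averaged over this summand, has third derivative $O(s_i^{-3/2})$. By Taylor's theorem, step $i$ costs $O(|d_i|^3s_i^{-3/2})$. Since $s_{i+1}\leq2s_i$, the total cost is $\ll d\int_{h^2}^\infty s^{-3/2}\,ds\ll d/h$. The same holds with $2h$ in place of $h$. Finally, centred Gaussians of variances $\sigma^2+h^2$ and $\sigma^2+4h^2$ are at distance $O(h^2/\sigma^2)$.
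\end{proof}

\begin{proposition}\label{prop:tv}
There is $c>0$ such that, for Haar-random $x$ and small $h>0$,
\[
 \tv(F(x)+hG,\,F(x)+2hG)\ll h^c.
\]
\end{proposition}

\begin{proof}
Choose an integer $P$ such that $h\asymp P^{-3}R^{-7/4}$, where $R=\lfloor P^{1/100}\rfloor$. Put $K=P^{7/4}$. Call an event \emph{likely} if it has probability $1-O(R^{-1/20})$.

Call a prime $p\in(P,2P]$ \emph{active} if there is an integer $\rho_p\in[R,2R)$ with
\[
 x\equiv-\rho_p\quad\text{or}\quad x\equiv-\rho_p-R^2\pmod p.
\]
Put $\xi_p=1$ in the first case and $\xi_p=0$ in the second. Say that an active $p$ \emph{touches} the integers in these two classes. Let $\mathcal G$ be the $\sigma$-algebra generated by the set of active primes, the numbers $\rho_p$, and the components of $x$ at all other primes. Given $\mathcal G$, the $\xi_p$ are independent uniform bits.

Let $\mathcal E$ be the event that $x$ is $P$-tame, that the number of active primes is within a factor $2$ of its mean $\sum_p2R/p\asymp R/\log P$, and that no $k\in[0,K]$ is touched by two primes. We claim that $\mathcal E$ is likely. Tameness was treated above, and the second condition follows from Chebyshev's inequality. For the third, a prime touching $k$ divides one of $2R$ specified positive integers below $P^2$. So at most $2R$ primes can touch $k$, and they do so independently, each with probability at most $2/P$. The third condition therefore fails with probability $O(KR^2/P^2)$.

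\emph{A linear approximation.} Let $y_k$ be $x-k$ with its components at all active primes replaced by $1$. For active $p$, let $\delta_k(p)$ be the increase in $f_k(y_k)$ when the $p$-component is changed to $0$. Let $U_p$ and $V_p$ be the sums of $\delta_k(p)$ over the $k\leq K$ in the classes $-\rho_p$ and $-\rho_p-R^2$ modulo $p$, respectively. All these quantities are $\mathcal G$-measurable. Put
\[
 \widetilde F=\sum_{k\geq0}f_k(y_k)+\sum_{p\text{ active}}\big(\xi_pU_p+(1-\xi_p)V_p\big).
\]
The first sum is at most $F(x)$, so it is almost surely finite.

Assume $\mathcal E$. If $p$ touches $k\leq K$, then no other active prime divides $x-k$, so $\delta_k(p)=\Delta_k(p)$. By \eqref{eq:switch}, the terms with $k\leq K$ contribute equally to $F(x)$ and $\widetilde F$. The $k>K$ for which exactly one active prime divides $x-k$ contribute $\lesssim RK^{-1}P^{-2}$ to the difference, by Lemma~\ref{lem:upper}(1). The $k>K$ for which at least two do so lie in $O(R^2)$ progressions of modulus greater than $P^2$. They contribute $\lesssim R^2K^{-2}$ by \eqref{eq:tame}. Thus $|F(x)-\widetilde F|\ll P^{-17/5}\ll h/R$ on $\mathcal E$. It follows that
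\begin{equation}\label{eq:approx}
 \tv(F(x)+hG,\,\widetilde F+hG)\ll R^{-1/20},
\end{equation}
and likewise with $2h$ in place of $h$.

\emph{The size of the increments.} Lemma~\ref{lem:lower} gives $U_p\gg P^{-3}R^{-2}$ for every active $p$. For an upper bound put $\Delta^*=\min(1,\Delta)$. Since $\Delta^*(p,r)$ is independent of the $p$-component of $x$,
\[
 \Ex\sum_{p\text{ active}}\Delta^*(p,-\rho_p)=\sum_p\frac2p\sum_{R\leq\rho<2R}\Ex\Delta^*(p,-\rho)\lesssim P^{-3}R^{-1}.
\]
Here we used Lemma~\ref{lem:upper}(2) for tame $x$, and the bound $O(P^{-8})$ for the probability that $x$ is not tame. The same lemma with $R^2$ in place of $R$ gives
\[
 \Ex\sum_{p\text{ active}}\Delta^*(p,-\rho_p-R^2)\lesssim P^{-3}R^{-2}.
\]
On $\mathcal E$ we have $U_p\leq\Delta(p,-\rho_p)$ and $V_p\leq\Delta(p,-\rho_p-R^2)$. By Markov's inequality it is therefore likely that
\[
 \sum_{p\text{ active}}U_p\leq P^{-3}R^{-15/16},\qquad\sum_{p\text{ active}}V_p\leq P^{-3}R^{-31/16}.
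\]
When these bounds hold, all but $O(R^{15/16})$ of the active primes belong to the $\mathcal G$-measurable set
\[
 \mathcal A=\{p\text{ active}:\ U_p\leq P^{-3}R^{-15/8},\ V_p\leq U_p/2\}.
\]
So it is likely that $|\mathcal A|\gg R/\log P$.

Condition on $\mathcal G$, with $\mathcal A$ of this size, and on the $\xi_p$ with $p\notin\mathcal A$. Then $\widetilde F$ is a constant plus $\sum_{p\in\mathcal A}\pm(U_p-V_p)/2$. Lemma~\ref{lem:smooth} applies with
\[
 d/h\ll R^{-1/8},\qquad h^2/\sigma^2\ll R^{-1/2}\log P.
\]
Removing the conditioning gives $\tv(\widetilde F+hG,\widetilde F+2hG)\ll R^{-1/20}$. Together with \eqref{eq:approx}, this proves the proposition.
\end{proof}

By Proposition~\ref{prop:tv}, the densities of $F(x)+2^{-i}G$ form a Cauchy sequence in $L^1(\mathbb R)$. These variables converge in distribution to $F(x)$, so the $L^1$ limit is a density for $F(x)$. Theorem~\ref{thm:law} is proved.

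\section{Conclusion}
We end with one further consequence and three questions that our arguments leave open.

\begin{enumerate}
\item The limit law has a tail of tower type:
\[
 \log^*\big(1/\P(F>t)\big)=t+O(1)\qquad(t\to\infty).
\]
Indeed, every class modulo $\Lambda_K$ contains an $n\in(K,K+\Lambda_K]$, so Beker's upper bound gives $F_K\leq\log^*K+O(1)$. Also $\P(F-F_K>1)\ll K^{-1/3}$. Conversely, let $n_1=3$ and $n_{i+1}=n_i+n_i!$. It is shown in \cite{ABEST} that $k!\mid n_i-k$ for $i$ values of $k<n_i$, so $F\geq i$ on the class of $n_i$ modulo $\Lambda_{n_i}$. Finally $\log^*n_i\leq i+O(1)$, because $n_{i+1}^2\leq\exp(n_i^2)$.

\item Is $E(n)=n^{-1+o(1)}$ for every $n$? We have proved this only for almost all $n$. By Proposition~\ref{prop:barrier}, even a uniform bound $E(n)\ll n^{-\eps}$ would imply that $714\cdot715=2\cdot3\cdot5\cdots17$ is one of only finitely many identities of its kind.

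\item Theorem~\ref{thm:points} gives $c_*$ as an increasing limit of explicit rational numbers, but we have neither a closed form nor a numerical value for it. No integer minimizes $F$. Is the minimizer in $\Zh$ unique?

\item Is the density of $F$ continuous, or even smooth? How quickly does $\P(F<c_*+\eps)$ decay as $\eps\to0$?
\end{enumerate}

\end{document}
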